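\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\coz}{coz}
\DeclareMathOperator{\cl}{cl}
\newcommand{\add}{\operatorname{add}(\mathsf M)}
\newcommand{\cof}{\operatorname{cof}(\mathsf M)}
\newcommand{\AT}{\mathbf{AT}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sm}{\smallsetminus}

\begin{document}
\title[The range of the pointfree representation]{Truncated abelian lattice-ordered groups:\\ the range of the pointfree representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ball's pointfree representation embeds a divisible archimedean truncated $\ell$-group, or trunc, universally in the real functions on a pointed frame. In its sharpest known form it also provides a compactification $q$ of that frame, which presents the frame as the result of deleting zero sets from a compact space $X$. We remove the hypothesis of divisibility, strengthen the conclusion by showing that $q$ is always locally linear, and prove converses.

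For metrizable $X$ we determine exactly which $q$ come from truncated vector lattices. For arbitrary $X$, every $q$ obtained by deleting at most $\aleph_1$ zero sets comes from a trunc, and every $q$ obtained by deleting countably many comes from a vector lattice. Both bounds are optimal. Finally, we show that some unital archimedean $\ell$-group with Yosida space $[0,1]$ has a Boolean Madden frame iff the additivity and the cofinality of the meager ideal are equal.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{A synopsis}

Extending the representation of unital archimedean $\ell$-groups due to Madden and Vermeer (\cite{MV}, \cite{Madden}), Ball showed in \cite{BallII} that every divisible trunc $A$ has a universal embedding $A\to\mathcal R_0\mathcal MA$, where the spectrum $\mathcal MA$ is a regular Lindel\"of pointed frame. In \cite{BallS} he sharpened this theorem, for vector lattices, by merging it with the Yosida representation of \cite{BallI}; the unital version is in \cite{BH}. The object dual to $A$ is then a compactification $q_A\colon\mathcal OX\to\mathcal MA$, where $X$ is the Yosida space, and the theorem asserts that $q_A$ is \emph{suitable}, i.e., an intersection of dense cozero sublocales of $X$. Our subject is the range of this representation. In the language of \cite{BallS}, we ask which suitable compactifications admit a snugly embedded trunc; compare the conjecture which closes Part~1 of that article.

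Not all of them do. In Section \ref{S:poles} we extend the representation to truncs which need not be divisible, and we show that the zero sets deleted by $q_A$ can be chosen so that, near each point, any two are comparable by inclusion. We call such a compactification \emph{locally linear}. A vector lattice with metrizable Yosida space satisfies a stronger condition, which we call being \emph{aligned}. Section \ref{S:build} contains the two constructions which go in the opposite direction, and Section \ref{S:ex} contains the examples which mark their limits. These strands are brought together in Section \ref{S:main}, where we obtain the following for a suitable compactification $q$ with compact space $X$.
\begin{itemize}
\item If $X$ is metrizable, then $q$ comes from a truncated vector lattice iff it is aligned.
\item If $q$ deletes at most $\aleph_1$ zero sets then it comes from a trunc, and if it deletes at most $\aleph_0$ then it comes from a truncated vector lattice. Neither cardinal can be increased.
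\item The continuum hypothesis is equivalent to the assertion that every $q$ with metrizable $X$ comes from a trunc.
\end{itemize}
Section \ref{S:Boole} applies these results to the existence of truncs with Boolean spectrum. We do not obtain a criterion valid for all $X$; what remains open is stated at the end of Section \ref{S:main}.

Local linearity resembles the complete normality of the prime spectrum of an $\ell$-group, and a break between $\aleph_1$ and $\aleph_2$ is also known in the problem of describing those spectra (\cite{Wehrung}, \cite{PW}). We make no use of that theory. For frames the reader may consult \cite{PP}, and for the set theory \cite{BJ} and \cite{Kunen}. We work in ZFC.

\subsection{The basic notions}

Our $\ell$-groups are abelian but are not assumed to be divisible.

\begin{definition}
A \emph{trunc} is an archimedean $\ell$-group $A$ with an operation $a\mapsto\overline a$ on $A^+$ such that, for $a,b\in A^+$,
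\begin{enumerate}
\item[($\mathfrak T1$)] $a\wedge\overline b\le\overline a\le a$;
\item[($\mathfrak T2$)] $\overline a=0$ implies $a=0$;
\item[($\mathfrak T3$)] $\overline{na}=na$ for all $n$ implies $a=0$.
\end{enumerate}
A \emph{morphism} is an $\ell$-homomorphism which preserves this operation. The divisible truncs form the category $\AT$ of \cite{BallII}, and the truncs which are real vector lattices form the category $\T$ of \cite{BallS}.
\end{definition}

Throughout, $X$ is a compact Hausdorff space with a designated point $\ast$. The continuous real functions on dense open subsets of $X$, two being identified if they agree on a dense set, form an archimedean vector lattice $\mathcal FX$. Those which extend continuously to maps $X\to[-\infty,\infty]$ form the subset $\mathcal DX$, and we identify them with their extensions. This subset is closed under $\vee$, $\wedge$, scalar multiplication, and addition of members of $C(X)$, but in general not under addition. The \emph{pole set} of $f\in\mathcal DX$ is the nowhere dense zero set
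\[
P(f)\equiv\{x\in X:|f(x)|=\infty\}.
\]
We put $\mathcal D_0X\equiv\{f\in\mathcal DX:f(\ast)=0\}$. A \emph{trunc in} $\mathcal D_0X$ is an $\ell$-subgroup of $\mathcal FX$ which lies in $\mathcal D_0X$ and is closed under the truncation $a\mapsto a\wedge1$. We rely on Ball's form of the Yosida representation.

\begin{theorem}[{\cite[5.3.6]{BallI}}]\label{T:Yosida}
Every $A\in\AT$ can be identified with a point-separating trunc in $\mathcal D_0X$ for an essentially unique $X$, its \emph{Yosida space}. If $B\in\AT$ is a point-separating trunc in $\mathcal D_0Y$, then every morphism $A\to B$ has the form $a\mapsto a\circ k$ for a unique continuous pointed map $k\colon Y\to X$.
\end{theorem}

A \emph{pointed frame} is a completely regular frame $L$ with a designated frame map $L\to2$, and $\mathcal R_0L$ is the trunc of pointed frame maps $\mathcal O\R\to L$, the point of $\R$ being $0$. A morphism $\mu\colon A\to\mathcal R_0L$ is \emph{universal} if every morphism $A\to\mathcal R_0N$ equals $\mathcal R_0g\circ\mu$ for a unique pointed frame map $g\colon L\to N$. This determines $L$ up to isomorphism. We call it the \emph{spectrum} $\mathcal MA$, in agreement with the main theorem of \cite[5.1.1, 5.3.1]{BallII}.

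\section{Poles}\label{S:poles}

We first attach a compactification to an arbitrary trunc and describe it in terms of pole sets. We then look at how the pole sets lie relative to one another.

\subsection{Dispensing with divisibility}

Let $dA$ denote the divisible hull of $A$, which is again archimedean. The terms $t_n$ in the next proof are the partial sums of a good sequence; cf.\ \cite{BallS}.

\begin{lemma}\label{L:div}
The truncation of a trunc $A$ extends to $dA$ in such a way that every morphism from $A$ into a divisible trunc extends uniquely to $dA$.
\end{lemma}

\begin{proof}
By ($\mathfrak T1$) we have $\overline a-\overline b\le\overline a-(\overline a\wedge b)=(\overline a-b)^+\le|a-b|$. Hence the operation descends to each totally ordered quotient $C$ of $A$, and satisfies ($\mathfrak T1$) there. Suppose that $u\equiv\overline{c_0}<c_0$ for some $c_0\in C^+$. For any $c\in C^+$, the inequality $c_0\wedge\overline c\le u$ gives $\overline c\le u$, and so $\overline c=c\wedge u$. If there is no such $c_0$, the same formula holds with $u=\infty$.

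Put $t_0(a)\equiv0$ and $t_{n+1}(a)\equiv t_n(a)+\overline{a-t_n(a)}$. In $C$ we have $t_n(c)=c\wedge nu$. Since $A$ is a subdirect product of the groups $C$, it follows that $t_{mn}(ma)=mt_n(a)$, so that $\overline{a/n}\equiv t_n(a)/n$ is well defined on $(dA)^+$. This operation is $c\mapsto c\wedge u$ in each $dC$, and so it satisfies ($\mathfrak T1$). It satisfies ($\mathfrak T2$) because $t_n(a)\ge\overline a$, and ($\mathfrak T3$) because the multiples of $a/n$ include those of $a$. The same computation shows that $\overline{b/n}=t_n(b)/n$ in every divisible trunc, which proves the assertion about morphisms.
\end{proof}

We define the Yosida space of $A$ to be that of $dA$. Then $A$ separates its points, and the description of the morphisms $A\to B$ in Theorem \ref{T:Yosida} remains valid.

\subsection{The ideal of a compactification}

Call a subset of $X$ \emph{thin} if it is a nowhere dense zero set which omits $\ast$. For a family $\mathcal Z$ of thin sets, let $q_{\mathcal Z}\colon\mathcal OX\to L_{\mathcal Z}$ be the quotient by the least frame congruence identifying $X\sm Z$ with $X$ for all $Z\in\mathcal Z$. The point $\ast$ factors through $q_{\mathcal Z}$, and so does the Booleanization of $\mathcal OX$. Thus $q_{\mathcal Z}$ is a dense surjection of pointed frames. The maps of this form are precisely the \emph{suitable compactifications} of \cite{BallS}.

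\begin{lemma}\label{L:ideal}
Let $q=q_{\mathcal Z}$, and let $U\subseteq X$ be open. Then $q(U)=\top$ iff $X\sm U$ is covered by countably many members of $\mathcal Z$.
\end{lemma}

\begin{proof}
Suppose that $X\sm U\subseteq\bigcup_{n\ge1}Z_n$ with $Z_n\in\mathcal Z$, but that $q(U)<\top$. Starting with $W_0\equiv X$, choose open sets $W_n$ with $\cl W_n\subseteq W_{n-1}\sm Z_n$ and $q(W_n)\nleq q(U)$. This is possible by regularity, since $q(W_{n-1}\sm Z_n)=q(W_{n-1})$. Then $\bigcap\cl W_n\subseteq U$, so some $W_n$ lies in $U$ by compactness, a contradiction.

For the converse, call a set \emph{small} if countably many members of $\mathcal Z$ cover it, and for open $W$ let $j(W)$ be the union of the cozero sets $C$ such that $C\sm W$ is small. The map $j$ is inflationary and preserves finite meets. It is also idempotent. For if $C$ is cozero and $C\sm\bigcup_nZ_n\subseteq j(W)$, then the set on the left is Lindel\"of, being a countable intersection of $\sigma$-compact sets, and it follows that $C\sm W$ is small. So $j$ is a nucleus, and $j(X\sm Z)=X$ for $Z\in\mathcal Z$. Hence $q(U)=\top$ implies $j(U)=X$, and then $X\sm U$ is small by compactness.
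\end{proof}

\begin{definition}
The \emph{ideal} $\mathcal I(q)$ of a suitable compactification $q$ consists of the zero sets $Z$ with $q(X\sm Z)=\top$. A subfamily \emph{generates} $\mathcal I(q)$ if every member of $\mathcal I(q)$ is covered by countably many of its members. The \emph{degree} $\deg q$ is the least cardinality of a generating family.
\end{definition}

The members of $\mathcal I(q)$ are thin, and by Lemma \ref{L:ideal} we have $q=q_{\mathcal Z}$ iff $\mathcal Z$ generates $\mathcal I(q)$.

\subsection{The compactification of a trunc}

For a trunc $A$ with Yosida space $X$, let $q_A\colon\mathcal OX\to L$ be the map $q_{\mathcal Z}$ with $\mathcal Z\equiv\{P(a):a\in A\}$. For vector lattices the next result is essentially in \cite{BallS}, and we follow the argument given there.

\begin{proposition}\label{P:univ}
The formula $\mu_A(a)(U)\equiv q_A(a^{-1}U)$, $U\in\mathcal O\R$, defines an injective universal morphism $\mu_A\colon A\to\mathcal R_0L$. Thus $L=\mathcal MA$.
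\end{proposition}

\begin{proof}
Any finitely many elements of $A$ are real valued on a common open set $W$ with $q_A(W)=\top$, and $q_A$ factors through $\mathcal OW$. So $\mu_A$ is a morphism, and it is injective because $q_A$ is dense.

Let $\theta\colon A\to\mathcal R_0N$ be a morphism, and let $r\colon\mathcal OY\to N$ be the \v Cech-Stone compactification. Extension of functions to $Y$ realizes $\mathcal R_0N$ as a point-separating trunc in $\mathcal D_0Y$. Hence there is a continuous pointed map $k\colon Y\to X$ such that $\theta(a)(U)=r(k^{-1}a^{-1}U)$ for all $a$ and $U$. The frame map $r\circ k^{-1}$ sends each $X\sm P(a)$ to $\top$, so it has the form $g\circ q_A$, and then $\mathcal R_0g\circ\mu_A=\theta$. The map $g$ is unique because $A$ separates points, so that the elements $\mu_A(a)(U)$ generate $L$.
\end{proof}

We say that $q$ \emph{occurs in} $\AT$ (in $\T$) if $q=q_A$ for some $A$ in $\AT$ (in $\T$). This means that $A$ is a point-separating trunc in $\mathcal D_0X$ whose pole sets generate $\mathcal I(q)$. Since $q_A=q_{dA}$, the compactification of every trunc occurs in $\AT$.

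\subsection{The relative position of two pole sets}

\begin{definition}
Closed sets $P$ and $Q$ are \emph{locally comparable} if $\cl(P\sm Q)\cap\cl(Q\sm P)=\emptyset$, that is, if each point has a neighborhood within which one of them contains the other. They are \emph{aligned} if $P\cup Q$ is the union of disjoint closed sets $K\subseteq P$ and $K'\subseteq Q$. A suitable compactification is \emph{locally linear} (\emph{aligned}) if its ideal has a generating family whose members are pairwise locally comparable (aligned).
\end{definition}

\begin{lemma}\label{L:al}
Let $P$ and $Q$ be closed.
\begin{enumerate}
\item If they are aligned then they are locally comparable. The converse holds if $P\cup Q$ is totally disconnected.
\item If they are aligned, then every connected subset of $P$ which meets $\cl(Q\sm P)$ lies in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
A partition of $P\cup Q$ into closed sets $K$ and $K'$ witnesses alignment iff $\cl(P\sm Q)\subseteq K$ and $\cl(Q\sm P)\subseteq K'$. This gives (2) and the first part of (1). For the second part, disjoint closed subsets of a totally disconnected compact space are separated by a clopen set.
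\end{proof}

\begin{proposition}\label{P:nec}
The pole sets of a trunc $A$ in $\mathcal D_0X$ are pairwise locally comparable. If $A\in\T$ and every zero set of $X$ satisfies the countable chain condition, then they are pairwise aligned.
\end{proposition}

\begin{proof}
Let $P=P(a)$ and $Q=P(b)$, where we may take $a,b\ge0$. The continuous function $a-b$ is $\infty$ on $P\sm Q$ and $-\infty$ on $Q\sm P$, which proves the first statement.

For the second, let $W_r$ be the set of points of $P\cup Q$ at which $a-rb$ is finite, $0<r\in\R$. These sets are open in $P\cup Q$. They are pairwise disjoint, for if $a-rb$ and $a-sb$ are bounded near a point, $r\ne s$, then so are $a$ and $b$. Hence some $W_r$ is empty. For this $r$, the sets on which $a-rb$ is $\infty$ and $-\infty$ partition $P\cup Q$, and they lie in $P$ and $Q$ respectively, since $-rb\le a-rb\le a$.
\end{proof}

\section{Truncs with prescribed poles}\label{S:build}

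\subsection{A linear subspace is enough}

Addition is the only operation which makes it hard to find truncs in $\mathcal D_0X$.

\begin{lemma}\label{L:lin}
Let $V$ be a rational (real) linear subspace of $\mathcal FX$ which lies in $\mathcal DX$, and whose pole sets generate $\mathcal I(q)$. Then $q$ occurs in $\AT$ (in $\T$).
\end{lemma}

\begin{proof}
The set $W\equiv\{w\in V+C(X):w(\ast)=0\}$ is a subspace lying in $\mathcal D_0X$. It has the same pole sets as $V$, since each $v(\ast)$ is finite. Let $A$ consist of the finite joins of finite meets of members of $W$. As in any vector lattice, $A$ is a subspace and a sublattice. It lies in $\mathcal D_0X$, and each of its pole sets is covered by finitely many of those of $V$. Finally, $A$ contains every member of $C(X)$ vanishing at $\ast$, so it separates points and is closed under truncation.
\end{proof}

\subsection{Adjoining one pole set}

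To enlarge $V$ we need a function $g$ such that all the differences $g-v$ extend continuously at once. We define $g$ implicitly, by an equation which keeps its form when $g$ is translated by a member of $V$.

\begin{lemma}\label{L:adj}
Let $V\subseteq\mathcal DX$ be a countable rational subspace of $\mathcal FX$, and let $Z$ be thin. Then there is some $g\in\mathcal DX$ such that
\[
V+\mathbb Qg\subseteq\mathcal DX\quad\text{and}\quad Z\subseteq P(g)\subseteq Z\cup\bigcup_{v\in V}P(v).
\]
\end{lemma}

\begin{proof}
List $V$ as $v_1,v_2,\dots$, with repetitions allowed. Fix an increasing homeomorphism $\sigma\colon[-\infty,\infty]\to[0,1]$ and a continuous $\rho\colon X\to[1/2,1]$ with $\rho^{-1}(1)=Z$. For $v\in V$ put
\[
\Psi_v(x,s)\equiv\sum_{n\ge1}2^{-n}\sigma\bigl(s+(v-v_n)(x)\bigr),\qquad x\in X,\ s\in\R.
\]
Since each $v-v_n$ lies in $\mathcal DX$, this function is defined and continuous on all of $X\times\R$. Every term is nondecreasing in $s$, and a term with $v_n=v$ is $2^{-n}\sigma(s)$. So $\Psi_v$ is strictly increasing in $s$, and $\Psi_v<1$. Let
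\[
h_v(x)\equiv\sup\{s\in\R:\Psi_v(x,s)<\rho(x)\}\in[-\infty,\infty].
\]
For real $s$, continuity and strict monotonicity give
\[
h_v(x)>s\iff\Psi_v(x,s)<\rho(x),\qquad h_v(x)<s\iff\Psi_v(x,s)>\rho(x).
\]
Thus $h_v$ is continuous, and $h_v=\infty$ on $Z$.

The complement $D$ of $Z\cup\bigcup_VP(v)$ is dense by the Baire category theorem. For $x\in D$, the function $\Psi_v(x,\cdot)$ has limits $0$ and $1$ at $-\infty$ and $\infty$, while $0<\rho(x)<1$. So $h_v$ is finite on $D$, and $h_v\in\mathcal DX$. Moreover $\Psi_v(x,s)=\Psi_0(x,s+v(x))$ for $x\in D$, whence $h_v=h_0-v$ on $D$. Therefore $g\equiv h_0$ satisfies $g-v=h_v\in\mathcal DX$ for all $v\in V$. Every element of $V+\mathbb Qg$ outside $V$ is a scalar multiple of such a difference.
\end{proof}

\begin{proposition}\label{P:aleph1}
If $\deg q\le\aleph_1$ then $q$ occurs in $\AT$.
\end{proposition}

\begin{proof}
Let $\{Z_\alpha:\alpha<\omega_1\}$ generate $\mathcal I(q)$. Put $V_0\equiv0$, obtain $V_{\alpha+1}\equiv V_\alpha+\mathbb Qg_\alpha$ by applying Lemma \ref{L:adj} to $V_\alpha$ and $Z_\alpha$, and take unions at limits. By induction, for $\alpha<\omega_1$ the space $V_\alpha$ is countable and its pole sets lie in $\mathcal I(q)$. Since $Z_\alpha\subseteq P(g_\alpha)$, Lemma \ref{L:lin} applies to $\bigcup_{\alpha<\omega_1}V_\alpha$.
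\end{proof}

\subsection{Steep families}

Real scalars call for a different method. Say that a family $(f_i)$ of nonnegative members of $\mathcal DX$ is \emph{steep} if, for $i\ne j$, the function $f_i-f_j\in\mathcal FX$ tends to $\infty$ or to $-\infty$ at each point of $P(f_i)\cap P(f_j)$.

\begin{lemma}\label{L:steep}
If the pole sets of a steep family generate $\mathcal I(q)$, then $q$ occurs in $\T$.
\end{lemma}

\begin{proof}
Consider a finite sum $v=\sum_{i\in F}c_ie^{f_i}$ with nonzero real coefficients, and a point $x\in\bigcup_FP(f_i)$. The indices $i\in F$ with $x\in P(f_i)$ are linearly ordered by declaring $i<j$ when $f_j-f_i\to\infty$ at $x$. If $j$ is the greatest of them then $ve^{-f_j}\to c_j$ at $x$, so $v$ tends to $\infty$ or to $-\infty$ there. Having a limit at every point of $X$, the function $v$ lies in $\mathcal DX$, and $P(v)=\bigcup_FP(f_i)$. Apply Lemma \ref{L:lin} to the real span of the $e^{f_i}$.
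\end{proof}

\begin{corollary}\label{C:aleph0}
If $\deg q\le\aleph_0$ then $q$ occurs in $\T$.
\end{corollary}

\begin{proof}
Choose continuous $u_n\colon X\to[0,\infty]$ whose pole sets generate $\mathcal I(q)$, and put $f_n\equiv n(u_1+\dots+u_n)$. This family is steep, since $f_m-f_n\ge f_n/n$ for $m>n$.
\end{proof}

\subsection{The metrizable case}

An aligned family may have the cardinality of the continuum, so we cannot treat its members one after another as we did above. Instead we assign functions to all closed sets by a single formula. It ranks the sets by comparing their approximate components, with the finer scales taking precedence.

Let $X$ be a metric space of diameter at most $1$, with base $O_1,O_2,\dots$. For a closed set $K$ and $k\ge1$, put
\[
w_k(K)\equiv\sum\{2^{k-n}:n\le k,\ O_n\cap K\ne\emptyset\}.
\]
This is an integer in $[0,2^k)$, and it is monotone in $K$. Write $K\lhd K'$ if $w_k(K)<w_k(K')$ for all large $k$. By looking at the first $O_n$ which meets just one of them, we see that any two distinct closed sets are comparable under $\lhd$, and that $K\subsetneq K'$ implies $K\lhd K'$.

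For closed $P$, $x\in P$, and $m\ge0$, let $P[x,m]$ be the set of points which can be reached from $x$ by a finite chain in $P$ with steps of length at most $2^{-m}$. For fixed $m$ these sets partition $P$ into closed pieces. They decrease as $m$ increases, and $P[x,0]=P$. Note that $P[x,m]\subseteq Q$ implies $P[x,m]\subseteq Q[x,m]$.

\begin{lemma}\label{L:level}
Let $P\ne Q$ be aligned and let $x\in P\cap Q$. After interchanging $P$ and $Q$ if necessary, there is some $l\ge0$ such that
\[
P[x,l]\lhd Q[x,l]\quad\text{and}\quad P[x,l+1]\subseteq Q.
\]
\end{lemma}

\begin{proof}
Let $K\subseteq P$ and $K'\subseteq Q$ witness alignment. By symmetry we may assume that $x\in K'$. For all large $m$ no step of length at most $2^{-m}$ leads from $K'$ to $K$, so that $P[x,m]\subseteq Q[x,m]$. If this inclusion is proper for some such $m$, take $l\equiv m$. If not, then since $P[x,0]\ne Q[x,0]$ there is a greatest $l$ with $P[x,l]\ne Q[x,l]$. Then $P[x,l+1]=Q[x,l+1]$, so the second condition holds in either order, and we choose the order which satisfies the first.
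\end{proof}

For each $k\ge1$ fix a finite partition of unity $\Phi_k$ on $X$ such that $\coz\varphi$ has diameter at most $2^{-k}$ for $\varphi\in\Phi_k$. For closed $P$ and $\varphi\in\Phi_k$, put $r_k(P,\varphi)\equiv0$ if $\coz\varphi$ misses $P$, and otherwise put
\[
r_k(P,\varphi)\equiv1+\sum_{m=0}^k2^{km}\,w_k(P[p,m]),\qquad p\in P\cap\coz\varphi.
\]
The choice of $p$ does not matter, since any two choices are within $2^{-k}$ of one another. Now define
\[
f_{P,k}\equiv\sum_{\varphi\in\Phi_k}r_k(P,\varphi)\,\varphi,\qquad f_P\equiv\sum_{k\ge1}f_{P,k}.
\]
Each $f_{P,k}$ is continuous and nonnegative, and is at least $1$ on $P$. So $f_P$ tends to $\infty$ at each point of $P$. Off $P$ the sum is locally finite. Thus, if $P$ is nowhere dense, $f_P$ is a member of $\mathcal DX$ with pole set $P$.

\begin{proposition}\label{P:metric}
If $\mathcal P$ is a family of pairwise aligned thin sets then $(f_P)_{P\in\mathcal P}$ is steep. Consequently, if $X$ is metrizable then every aligned $q$ occurs in $\T$.
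\end{proposition}

\begin{proof}
Let $P\ne Q$ belong to $\mathcal P$, let $x\in P\cap Q$, and take $l$ as in Lemma \ref{L:level}. Let $U$ be the open ball of radius $2^{-l-2}$ about $x$. Choose $k_0\ge l+2$ such that $w_k(P[x,l])<w_k(Q[x,l])$ for $k\ge k_0$. We claim that if $k\ge k_0$, $\varphi\in\Phi_k$, and $\coz\varphi$ meets $U$, then
\[
r_k(P,\varphi)\le r_k(Q,\varphi),\quad\text{with strict inequality if $\coz\varphi$ meets $P$.}
\]
This is trivial if $\coz\varphi$ misses $P$, so let $p\in P\cap\coz\varphi$. Then $p$ is within $2^{-l-1}$ of $x$. Hence $p\in P[x,l+1]\subseteq Q$, and $p$ may be used to compute both numbers. We have $P[p,l]=P[x,l]$ and $Q[p,l]=Q[x,l]$. For $m>l$ we have $P[p,m]\subseteq P[x,l+1]\subseteq Q$, and so $P[p,m]\subseteq Q[p,m]$. Now compare the expansions of $r_k(P,\varphi)-1$ and $r_k(Q,\varphi)-1$ in base $2^k$. The former has the strictly smaller digit in place $l$, and has no larger digit in any higher place. This proves the claim.

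It follows that, for $k\ge k_0$, the continuous function $f_{Q,k}-f_{P,k}$ is nonnegative on $U$ and is at least $1$ at $x$. The finitely many differences with $k<k_0$ are bounded. Therefore $f_Q-f_P\to\infty$ at $x$. The last statement follows from Lemma \ref{L:steep}.
\end{proof}

\section{Compactifications which do not occur}\label{S:ex}

\subsection{Faces of cubes}

Let $\kappa$ be an infinite cardinal, and let $(J_i)_{i<\kappa}$ be a family of subsets of a set $J$, of one of two kinds:
\begin{enumerate}
\item[(a)] $J=\kappa$ and $J_i=\{i\}$;
\item[(b)] $J=\omega$, $\kappa\le\mathfrak c$, and the $J_i$ are infinite and pairwise almost disjoint.
\end{enumerate}
Let $X\equiv[0,1]^J$ with $\ast\equiv0$, and let $q$ be the compactification whose ideal is generated by the thin sets $Z_i\equiv\{x:x_j=1\text{ for all }j\in J_i\}$. Observe that $Z_i\cap Z_k$ is nowhere dense in $Z_i$ when $k\ne i$.

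\begin{proposition}\label{P:cubes}
In either case, $q$ occurs in $\AT$ iff $\kappa\le\aleph_1$, and $q$ occurs in $\T$ iff $\kappa=\aleph_0$. If $\kappa\ge\aleph_2$ then $q$ is not locally linear.
\end{proposition}

\begin{proof}
The positive assertions follow from Proposition \ref{P:aleph1} and Corollary \ref{C:aleph0}. A zero set of $X$ depends on countably many coordinates, so it is a product of separable spaces and satisfies the countable chain condition. By Proposition \ref{P:nec}, it remains to show that $q$ is not locally linear if $\kappa\ge\aleph_2$, and not aligned if $\kappa\ge\aleph_1$.

Let $\mathcal P$ generate $\mathcal I(q)$. By a \emph{box} we mean an open set which restricts finitely many coordinates to intervals with rational endpoints. For each $i$, Baire's theorem provides some $P_i\in\mathcal P$ and a box $B_i$ such that $\emptyset\ne U_i\equiv Z_i\cap B_i\subseteq P_i$. The set $U_i$ is convex, hence connected. Choose a countable set $S_i\subseteq\kappa$, containing $i$, such that $P_i\subseteq\bigcup_{k\in S_i}Z_k$. A second application of Baire's theorem gives
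\begin{equation}
k\notin S_i\implies U_k\subseteq\cl(U_k\sm P_i)\subseteq\cl(P_k\sm P_i).\tag{$*$}
\end{equation}

Let $\lambda\le\kappa$ be $\aleph_1$ or $\aleph_2$. We claim that there are a set $I\subseteq\kappa$ of size $\lambda$ and a countable $D\subseteq I$ such that the $U_i$, $i\in I$, meet pairwise, and $\bigcup_DU_i$ is dense in $\bigcup_IU_i$. In case (b), choose $I$ so that all $B_i$, $i\in I$, are the same box $B$. The $j$th factor of $B$ then contains $1$ for each $j\in\bigcup_IJ_i$, so the $U_i$ meet, and $D$ exists by second countability. In case (a), let $F_i$ consist of $i$ and the coordinates restricted by $B_i$. By the $\Delta$-system lemma we can choose $I$ so that the $F_i$ have a common root $R$ disjoint from $I$, and the $B_i$ have the same factors on $R$. Let $B$ be the box with just these restrictions on $R$. The $U_i$ arise from $B$ by restricting pairwise disjoint finite sets of further coordinates. So they meet pairwise, and any infinitely many of them have union dense in $B$. This proves the claim.

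For $\lambda=\aleph_2$ we use the classical free set argument. Take $I_1\subseteq I$ of size $\aleph_1$, then $k\in I\sm\bigcup_{I_1}S_i$, and then $i\in I_1\sm S_k$. By ($*$), a point of $U_i\cap U_k$ lies in both $\cl(P_i\sm P_k)$ and $\cl(P_k\sm P_i)$. So $P_i$ and $P_k$ are not locally comparable.

For $\lambda=\aleph_1$, suppose that the members of $\mathcal P$ are pairwise aligned, and take $k\in I\sm\bigcup_DS_i$. By ($*$) and Lemma \ref{L:al}(2), $P_k$ contains $U_i$ for every $i\in D$. Being closed, it contains $U_i$ for every $i\in I$. This contradicts ($*$) when $i\notin S_k$.
\end{proof}

\subsection{Even a chain need not suffice}

Closed sets can hardly be better placed than in a chain. Without metrizability, this is still not enough.

\begin{proposition}\label{P:chain}
There is a suitable compactification $q$, with $X$ zero dimensional, whose ideal is generated by a chain and which does not occur in $\AT$.
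\end{proposition}

\begin{proof}
Let $\kappa\equiv\mathfrak c^+$. Let $X$ be the closed subspace of $[0,\kappa]^\omega$ consisting of the nondecreasing sequences, and let $\ast\equiv(\kappa,\kappa,\dots)$. The sets $Z_\alpha\equiv X\cap[0,\alpha]^\omega$, $\alpha<\kappa$, form a chain of thin sets. Suppose that the pole sets of a trunc $A$ in $\mathcal D_0X$ generate the same ideal.

For each limit ordinal $\alpha>0$, Baire's theorem gives some $a_\alpha\in A^+$ which is infinite on a nonempty relatively open subset of $Z_\alpha$. This subset contains all the members of $Z_\alpha$ which extend some nonempty finite nondecreasing sequence $s_\alpha$ of ordinals less than $\alpha$. By Fodor's lemma, $s_\alpha$ has a constant value $s$ on an unbounded set $S\subseteq\kappa$. Each $P(a_\alpha)$ lies in some $Z_{\alpha'}$, and by thinning $S$ we may assume that $\alpha'<\beta$ whenever $\alpha<\beta$ in $S$.

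Let $\gamma$ be the last entry of $s$. For $\gamma\le\beta\le\kappa$, let $x^\beta_n$ consist of $s$, followed by $n$ copies of $\gamma$, followed by the constant sequence $\beta$. For every such $\beta$, the points $x_n^\beta$ converge to $x\equiv x_0^\gamma$. If $\alpha<\beta$ in $S$ then $x_n^\beta\in P(a_\beta)\sm P(a_\alpha)$, so $(a_\beta-a_\alpha)(x)=\infty$. The points $x_n^\kappa$ lie in no pole set, and we conclude that $a_\beta(x_n^\kappa)-a_\alpha(x_n^\kappa)\to\infty$. Hence the real sequences $(a_\alpha(x^\kappa_n))_n$, $\alpha\in S$, are distinct. But $|S|>\mathfrak c$.
\end{proof}

\section{The representation and its range}\label{S:main}

\subsection{The representation}

We can now state the strengthened representation theorem. By Proposition \ref{P:cubes}, neither of its two conclusions about $q_A$ follows from suitability.

\begin{theorem}\label{T:rep}
Let $A$ be a trunc, divisible or not, with Yosida space $X$. The suitable compactification $q_A\colon\mathcal OX\to\mathcal MA$ is locally linear, and
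\[
\mu_A\colon A\to\mathcal R_0\mathcal MA,\qquad\mu_A(a)(U)=q_A(a^{-1}U),
\]
is an injective universal morphism. If $A$ is a vector lattice and $X$ is metrizable, then $q_A$ is aligned.
\end{theorem}

\begin{proof}
Combine Propositions \ref{P:univ} and \ref{P:nec}.
\end{proof}

\subsection{The range}

\begin{theorem}\label{T:range}
Let $q\colon\mathcal OX\to L$ be a suitable compactification.
\begin{enumerate}
\item If $X$ is metrizable, then $q$ occurs in $\T$ iff it is aligned.
\item If $X$ is metrizable and the members of $\mathcal I(q)$ are totally disconnected, then $q$ occurs in $\AT$ iff it occurs in $\T$ iff it is locally linear.
\item For arbitrary $X$, $q$ occurs in $\AT$ if $\deg q\le\aleph_1$, and in $\T$ if $\deg q\le\aleph_0$.
\end{enumerate}
Metrizability cannot be omitted from (1) or (2), and neither bound in (3) can be raised.
\end{theorem}

\begin{proof}
Part (1) follows from Theorem \ref{T:rep} and Proposition \ref{P:metric}, and part (2) follows from these together with Lemma \ref{L:al}(1). Part (3) is Proposition \ref{P:aleph1} and Corollary \ref{C:aleph0}. The members of a chain are pairwise aligned, so Proposition \ref{P:chain} shows the need for metrizability. The bounds are optimal by Proposition \ref{P:cubes}, used in case (a) with $\kappa=\aleph_2$ and in case (b) with $\kappa=\aleph_1$.
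\end{proof}

The last example also shows that the ranges of $\AT$ and $\T$ differ already over the Hilbert cube.

\begin{corollary}
The continuum hypothesis holds iff every suitable compactification with metrizable $X$ occurs in $\AT$.
\end{corollary}

\begin{proof}
A compact metrizable space has at most $\mathfrak c$ closed sets, so under the continuum hypothesis Theorem \ref{T:range}(3) applies. If $\mathfrak c\ge\aleph_2$, use case (b) of Proposition \ref{P:cubes} with $\kappa=\aleph_2$.
\end{proof}

Two questions remain. We do not know whether it is provable in ZFC that every locally linear $q$ with metrizable $X$ occurs in $\AT$. Nor do we have a criterion for nonmetrizable $X$ beyond the bounds of Theorem \ref{T:range}(3); by Proposition \ref{P:chain}, any such criterion must exclude some chains.

\section{Truncs with Boolean spectrum}\label{S:Boole}

In this section $Y$ is the Cantor set or a cube $[0,1]^d$, $1\le d<\omega$, and $X$ is $Y$ with an isolated point $\ast$ adjoined. A trunc $A$ with Yosida space $X$ is unital (cf.\ \cite[6.1.1]{BallII}), and $Y$ is its Yosida space in the classical sense. We ask whether $\mathcal MA$ can be Boolean, that is, whether all the kernels of $A$ can be polars.

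A dense quotient of $\mathcal OX$ is Boolean iff it sends every dense open set to $\top$. So the question is whether the compactification $b_Y$ occurs, where $\mathcal I(b_Y)$ consists of all the closed nowhere dense subsets of $Y$. As usual, $\add$ is the least number of meager sets with nonmeager union, and $\cof$ is the least size of a cofinal family of meager sets. These cardinals do not depend on $Y$. We use the fact that any family of fewer than $\add$ functions $\omega\to\omega$ is eventually dominated by a single function (\cite[Chapter 2]{BJ}).

\subsection{Localizing a generating family}

\begin{lemma}\label{L:G}
If $\mathcal P$ generates $\mathcal I(b_Y)$, there is a nonempty open $G\subseteq Y$ such that each compact nowhere dense subset of $G$ lies in a single member of $\mathcal P$.
\end{lemma}

\begin{proof}
Call a compact nowhere dense set \emph{bad} if it lies in no member of $\mathcal P$, and suppose that every nonempty open set contains a bad set. Let $O_1,O_2,\dots$ be a base of nonempty open sets. Starting from $F_0=H_0=\emptyset$, we build increasing closed nowhere dense sets $F_k$ and increasing open sets $H_k$ with $F_k\cap\cl H_k=\emptyset$. If $O_k\subseteq\cl H_{k-1}$ we change nothing. Otherwise we add to $F_{k-1}$ a bad subset of $O_k\sm\cl H_{k-1}$, and then add to $H_{k-1}$ a nonempty open set whose closure lies in $O_k\sm F_k$.

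The set $N\equiv\cl\bigcup F_k$ is nonempty, and it misses the dense open set $\bigcup H_k$. If $O_k$ meets $N$ then $O_k\nsubseteq\cl H_{k-1}$, so $O_k\cap N$ contains a bad set. Thus no member of $\mathcal P$ contains a nonempty relatively open subset of $N$. By Baire's theorem $N$ is not covered by countably many of them, a contradiction.
\end{proof}

\subsection{The dependence on dimension}

\begin{theorem}
\begin{enumerate}
\item If $Y$ is the Cantor set or $[0,1]$, then $b_Y$ occurs in $\AT$ iff it occurs in $\T$ iff $\add=\cof$.
\item If $Y=[0,1]^d$ with $d\ge2$, then $b_Y$ occurs in $\AT$ iff $\cof=\aleph_1$, and it never occurs in $\T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $b_Y=q_A$, for any of the spaces $Y$. Let $\mathcal P$ be the family of pole sets of $A$, and take $G$ from Lemma \ref{L:G}. Choose $x\in G$ and embeddings $e_n\colon Y\to G$ whose images converge to $x$, using similarities for a cube and maps onto clopen sets for the Cantor set. For $P\in\mathcal P$ the set
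\[
M(P)\equiv\{y\in Y:e_n(y)\in P\text{ for all large }n\}
\]
is meager, and these sets form a chain by local comparability at $x$. If $F$ is closed and nowhere dense, then $\{x\}\cup\bigcup_ne_n(F)$ lies in some $P\in\mathcal P$, whence $F\subseteq M(P)$. So the countable unions of the sets $M(P)$ form a cofinal chain of meager sets. Its cofinality $\lambda$ satisfies $\cof\le\lambda\le\add$, and therefore $\add=\cof$.

To finish (1), assume that $\add=\cof=\kappa$, and let $\{N_\alpha:\alpha<\kappa\}$ generate $\mathcal I(b_Y)$. We construct closed nowhere dense sets $P_\alpha\supseteq N_\alpha$ such that $P_\beta\sm P_\alpha$ is closed for $\beta<\alpha$. Such sets are pairwise aligned, so Theorem \ref{T:range}(1) will apply. Stage $\alpha$ is a standard domination argument. The set $M\equiv N_\alpha\cup\bigcup_{\beta<\alpha}P_\beta$ is meager, so there is a dense sequence $(y_n)$ outside it. Since $|\alpha|<\add$, there are radii $\varepsilon_n>0$ such that each $P_\beta$, $\beta<\alpha$, meets only finitely many of the balls $B(y_n,\varepsilon_n)$. Choose open sets $C_n$, with boundaries disjoint from $M$, such that $y_n\in C_n\subseteq B(y_n,\varepsilon_n)\sm N_\alpha$; clopen sets or intervals will serve. Put $P_\alpha\equiv Y\sm\bigcup C_n$. Then $P_\beta\sm P_\alpha$ is a finite union of the closed sets $P_\beta\cap C_n=P_\beta\cap\cl C_n$, as required.

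We turn to (2). If $\cof=\aleph_1$ then $\deg b_Y\le\aleph_1$, and $b_Y$ occurs in $\AT$. Now let $b_Y=q_A$, with $\mathcal P$ and $G$ as above. In view of the first paragraph, it is enough to derive a contradiction from each of the assumptions $A\in\T$ and $\add>\aleph_1$. Put $\nu\equiv1$ in the first case and $\nu\equiv\omega_1$ in the second.

Observe that if $K\subseteq G$ is nonempty, compact, and nowhere dense, and $M$ is meager, then $K\subseteq\cl(P\sm M)$ for some $P\in\mathcal P$. Indeed, we need only apply Lemma \ref{L:G} to the union of $K$ with a sequence in $G\sm M$ whose set of cluster points is $K$.

Fix a closed $d$-dimensional cube in $G$, a face $T$ of it, and segments $S_n$ which join $T$ to the opposite face and have union dense in the cube. The segments are nowhere dense because $d\ge2$. By the observation we can choose $P_{n,j}\in\mathcal P$, recursively for $j<\nu$, so that
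\[
S_n\subseteq\cl\Bigl(P_{n,j}\sm\bigcup_{i<j}P_{n,i}\Bigr).
\]
The union $M$ of all the $P_{n,j}$ is meager, so $T\subseteq\cl(Q\sm M)$ for some $Q\in\mathcal P$. Since $Q$ is nowhere dense, we can fix $n$ with $S_n\nsubseteq Q$. Then $S_n$ meets both $\cl(Q\sm P_{n,j})$ and $\cl(P_{n,j}\sm Q)$ for every $j<\nu$.

If $A\in\T$, this contradicts Proposition \ref{P:nec} and Lemma \ref{L:al}(2). In the other case the two closures are still disjoint, so by connectedness they leave uncovered a nonempty open subset $W_j$ of $S_n$. Near a point of $W_j$ the sets $Q$ and $P_{n,j}$ coincide. But for $i<j$, the sets $P_{n,i}$ and $P_{n,j}$ coincide near no point of $S_n$. Hence the $W_j$ are uncountably many disjoint nonempty open subsets of a segment, which is absurd.
\end{proof}

Thus an archimedean $\ell$-group with weak unit and Boolean Madden frame exists over both the interval and the square under the continuum hypothesis, over the interval but not the square under Martin's axiom with $\mathfrak c>\aleph_1$, and over neither in the Cohen model.

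\end{document}
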